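\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
{\large\bf Positive Energy in Warped Compactification with a Four-Brane}
\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Six-dimensional Einstein-Maxwell theory with a negative cosmological constant and a 4-brane is known to admit a flat compactification without fine tuning of couplings. We show that this solution is never a minimum of the energy, whereas its $Z_2$ orbifold obeys a positive mass theorem for all the couplings at which it exists. The theorem holds on maximal slices, for perturbations of any size and without any symmetry. It follows from a sharp upper bound on the magnetic flux and does not use supersymmetry.
\end{abstract}

\section{Introduction}

Warped extra dimensions can turn the four-dimensional cosmological constant $\Lambda_4$ into an integration constant, as Rubakov and Shaposhnikov pointed out \cite{RS}. In six dimensions an abelian gauge field makes such backgrounds regular \cite{Wet}. For a negative bulk cosmological constant $\Lambda$, Hayakawa and Izawa \cite{HI} closed the extra dimensions with a 4-brane of tension $\lambda$, and found a solution with $\Lambda_4=0$ for an open set of couplings. Such a solution can serve as a vacuum only if the energy cannot be lowered, a question which they did not address.

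Louko and Wiltshire \cite{LW} constructed these backgrounds in any dimension and studied gravitational waves and a test scalar on them, leaving aside the full perturbation problem. Linear stability has been established for flux compactifications with $\Lambda>0$ and no 4-brane \cite{lin}. Beyond linear order, the positive mass theorems known to us for compactified spaces concern Ricci-flat internal spaces or supersymmetric backgrounds \cite{susy}. The closest nonlinear result is the proof of the Horowitz-Myers conjecture by Brendle and Hung \cite{BH}, which has no gauge field and bounds the length of a boundary circle. The area-charge inequalities of Ref.\cite{area} include a gauge field, but bound the charge from above only for $\Lambda>0$.

In this paper, we show that the solution of Ref.\cite{HI} always has a direction of negative energy, which is odd under reflection in the 4-brane. We then prove that, on the orbifold by this reflection, every asymptotically flat maximal slice with the topology of the vacuum has nonnegative mass. This holds in the whole range $5\lambda^2+32\Lambda>0$ in which the solution exists. The new ingredient is a sharp bound on the magnetic flux in terms of $\Lambda$ and $\lambda$ alone. We borrow the use of parallel curves from Ref.\cite{BH}, minimal slicing from Schoen and Yau \cite{SY} in the free boundary form of Ref.\cite{BH}, and the idea of reducing the mass problem to a periodic one from Lohkamp \cite{Loh}.

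\section{The Model}

Let us consider the action of Ref.\cite{HI}, in the signature $(-+\cdots+)$:
\begin{equation}
 S=\int d^6x\sqrt{-g}\left(\frac12R-\frac14F_{MN}F^{MN}-\Lambda\right)
   -\lambda\int d^5x\sqrt{-g_5},
\end{equation}
where $\Lambda=-10k^2$ with $k>0$, and $\lambda>0$. The extra dimensions form a sphere made of two discs joined along the 4-brane. The orbifold identifies the two discs, with $F\to-F$. It leaves one disc $D$ bounded by the brane, and the pull-back of $F$ to the brane vanishes. By $dF=0$, the flux
\begin{equation}
 \Phi=\int_DF
\end{equation}
is then independent of time and of the position $x^i$ $(i=1,2,3)$.

By {\it data} we mean a smooth Riemannian metric $g$ and a smooth closed two-form $F$ on $M=D\times\mathbb{R}^3$ or $M=D\times T^3$, such that the pull-back of $F$ to $\partial M$ vanishes. We call the data {\it admissible} if
\begin{equation}
 \E\equiv\frac12R-\Lambda-\frac14F_{AB}F^{AB}\ge0,\qquad
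 \E_b\equiv H-\frac\lambda2\ge0. \label{adm}
\end{equation}
From now on $R$ is the scalar curvature of $M$, and $H$ is the mean curvature of $\partial M$, that is, the divergence of its outward unit normal $n$.

Any maximal slice which meets the brane orthogonally gives admissible data. Indeed, by the Hamiltonian constraint, $\E$ is the sum of the electric energy density, half the square of the extrinsic curvature, and the energy density of any additional bulk matter. By the junction condition, $2\E_b$ is the energy density of any additional matter on the brane. We allow arbitrary matter of nonnegative energy density.

The data are {\it homogeneous} if $g=e^{2\psi/3}dx^idx^i+\gamma$ and $F=\beta\,dA$, where the functions $\psi,\beta$ and the metric $\gamma$, with area form $dA$, are defined on $D$. Then $\E$ and $\E_b$ reduce to
\begin{equation}
 Q\equiv K-\Delta\psi-\frac23|\nabla\psi|^2-\Lambda-\frac12\beta^2,\qquad
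 Q_b\equiv\kappa+\partial_n\psi-\frac\lambda2, \label{Q}
\end{equation}
where $K$ is the Gauss curvature of $\gamma$ and $\kappa$ is the geodesic curvature of the boundary.

\section{The Solutions}

We first recall the SO(2)-symmetric bulk solutions with $\Lambda_4=0$ \cite{HI,LW,GW}:
\begin{eqnarray}
 &&ds^2=\frac1{y^2}\left(\eta_{\mu\nu}dx^\mu dx^\nu+\frac{dy^2}{h}+h\,d\phi^2\right),
   \qquad F=By^4dA,\label{cap}\\
 &&h(y)=k^2\left(1-\frac{y^5}{y_0^5}\right)+\frac{B^2}{12}y^5(y_0^3-y^3).\label{h}
\end{eqnarray}
The warp factor is $\sigma=y^{-2}$, the brane is at $y=1$, and the center of the disc is at $y=y_0>1$. We denote the proper distance from the center by $r$. Regularity requires that $\phi$ have the period $4\pi/P$, where $P=-h'(y_0)=5k^2/y_0+B^2y_0^7/4$. With $c>0$ defined by
\begin{equation}
 c^2=h(1)=k^2(1-y_0^{-5})+\frac{B^2}{12}(y_0^3-1),\label{c}
\end{equation}
the flux, the circumference of the brane, and its mean curvature are
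\begin{equation}
 \Phi=\frac{4\pi B(y_0^3-1)}{3P},\qquad \ell=\frac{4\pi c}{P},\qquad
 H=4c-\frac{h'(1)}{2c}.\label{PlH}
\end{equation}

The junction conditions for two equal discs are $c=\lambda/8$ and $h'(1)=0$. Since $h'(1)=5(c^2-k^2-B^2/20)$, they fix $B=B_*$ and $y_0=y_*$ as
\begin{equation}
 B_*^2=\frac{5\lambda^2+32\Lambda}{16},\qquad
 5y_*^8-8y_*^5=\frac{60k^2}{B_*^2}.\label{star}
\end{equation}
A solution therefore exists exactly when $5\lambda^2+32\Lambda>0$, or $\lambda>8k$. We assume this from now on and take $B_*>0$. The root $y_*>1$ is unique, and the flux is
\begin{equation}
 \Phi_*=\frac{2\pi}{B_*y_*^4}.\label{Phistar}
\end{equation}
We call this solution on the orbifold the {\it vacuum}. Its double is the solution of Ref.\cite{HI}.

Now let us move flux from one disc of the double to the other. Eqs.(\ref{h})--(\ref{PlH}) give
\begin{equation}
 B\Phi+\ell(H-4c)=2\pi y_0^{-4},\qquad
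 d(2\pi y_0^{-4})=\Phi\,dB-4\ell\,dc.
\end{equation}
The first relation is the integral of $(y^{-4}h')'=-2B^2y^2$, and the second is the differential of Eq.(\ref{c}). Hence, at fixed $\ell$,
\begin{equation}
 \frac{dH}{d\Phi}=-\frac B\ell,\qquad
 \frac{d^2H}{d\Phi^2}=-\frac1\ell\frac{dB}{d\Phi}.\label{conv}
\end{equation}
Put $t=y_*^3$ and $\nu=20(t-1)^2/(5y_*^8-8y_*^5+3)$. The denominator is
\[
 \int_1^{y_*}40y^4(y^3-1)\,dy>\int_1^{y_*}40y^2(y^3-1)\,dy=\frac{20}3(t-1)^2,
\]
so that $\nu<3$. At the point (\ref{star}), Eq.(\ref{PlH}) yields
\begin{eqnarray}
 d\ln\Phi&=&\frac{t-4}{4(t-1)}\,d\ln B+d\ln y_0,\\
 d\ln\ell&=&-\frac{3t-\nu}{4(t-1)}\,d\ln B-\frac{2t+1-\nu}{t-1}\,d\ln y_0.
\end{eqnarray}
Since $3t-\nu>2t+1-\nu>0$, we obtain
\begin{equation}
 \left.\frac{d\ln\Phi}{d\ln B}\right|_\ell
 =\frac14\left(\frac{t-4}{t-1}-\frac{3t-\nu}{2t+1-\nu}\right)<0.
\end{equation}
Thus $\Phi$ is a good parameter at fixed $\ell$, and $d^2H/d\Phi^2>0$. Two discs with the same $\ell$ and with fluxes $\Phi_*\pm\delta$ can be joined into a time-symmetric slice, on which $F$ is closed and the bulk constraint holds. On the brane we have
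\begin{equation}
 H_++H_--\lambda=\frac{d^2H}{d\Phi^2}\,\delta^2+O(\delta^4)>0\label{neg}
\end{equation}
for small $\delta\ne0$. The left-hand side is the energy density which has to be added on the brane to bring the total energy back to zero.

Namely, the solution on the sphere has a direction of negative energy at fixed total flux, for all the allowed couplings. The orbifold projection removes this direction.

\section{The Flux Bound}

We now show that no admissible homogeneous data on the orbifold carry more flux than the vacuum. For later use, let $\Sigma$ be any compact connected oriented surface with nonempty boundary, with smooth $\gamma,\psi,\beta$ such that $Q\ge0$ and $Q_b\ge0$. We may assume $\Phi=\int_\Sigma\beta\ge0$.

Let $w$ be the distance from $\partial\Sigma$ and $s_1$ its maximum. Let $L(s)$ be the length of the curve $w=s$, and put
\[
 G(s)=\oint_{\partial\Sigma}\kappa+\int_{w\le s}K.
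\]
The Gauss-Bonnet theorem gives $G(s_1)\le2\pi$. We use two known facts.
\begin{enumerate}
\item[(i)] If $K-\Delta\psi-\frac23|\nabla\psi|^2\ge-10k^2$ and $\kappa+\partial_n\psi>4k$, then $\partial\Sigma$ is connected (Theorem 1.1 of Ref.\cite{BH} with $N=5$). This applies here because $\lambda>8k$.
\item[(ii)] If $\partial\Sigma$ is connected, then $L$ agrees almost everywhere with a function such that $L(0+)$ is the length of $\partial\Sigma$, $L(s)-Cs$ is nonincreasing for some constant $C$, and $dL/ds\le-G$ almost everywhere (Ref.\cite{FH}; see section 2 of Ref.\cite{BH}). Hence $dL\le-G\,ds$ as measures.
\end{enumerate}

Let $b\ge0$ be a constant and $u(s)\ge0$ a nonincreasing function. Suppose that $v=u^2$ satisfies
\begin{equation}
 \ddot v=\frac32\dot u^2-\Lambda u^2+\frac{b^2}{2u^2},\qquad
 v(0)=1,\quad \dot v(0)=-\frac\lambda2,\quad \dot v(s_1)=0,\label{ode}
\end{equation}
where the dot denotes $d/ds$, and terms containing $b$ are omitted if $b=0$. We regard $u=u(w)$ as a function on $\Sigma$ and define
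\begin{equation}
 \mathcal{R}=\int u^2Q+\oint Q_b
 +\frac23\int\Bigl|u\nabla\psi-\frac32\nabla u\Bigr|^2
 +\frac12\int\Bigl(u\beta-\frac bu\Bigr)^2\ge0.\label{R}
\end{equation}
Substituting Eq.(\ref{Q}), integrating $u^2\Delta\psi$ by parts, and using Eq.(\ref{ode}), we get
\begin{equation}
 b\Phi+\mathcal{R}=\int vK+\oint\kappa-\frac\lambda2L(0)+\int_0^{s_1}\ddot vL\,ds.
\end{equation}
On the other hand, (ii) and $\dot v\le0$ imply
\begin{eqnarray}
 \int vK+\oint\kappa&=&v(s_1)G(s_1)-\int_0^{s_1}\dot vG\,ds
 \ \le\ 2\pi v(s_1)+\int_0^{s_1}\dot v\,dL\nonumber\\
 &=&2\pi v(s_1)+\frac\lambda2L(0)-\int_0^{s_1}\ddot vL\,ds.
\end{eqnarray}
The unknown function $L$ cancels, and we are left with
\begin{equation}
 b\Phi+\mathcal{R}\le2\pi u(s_1)^2.\label{key}
\end{equation}

It remains to solve Eq.(\ref{ode}). For $b>0$, let $h_b$ be the function (\ref{h}) with $B=b$ and $c=\lambda/8$:
\begin{equation}
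 h_b(y)=k^2+\frac{B_*^2}{20}y^5-\frac{b^2}{12}y^5(y^3-1).
\end{equation}
It has a unique zero $y_b>1$, which is simple. Put $u=y^{-2}$ with $\dot y=y\sqrt{h_b}$ and $y(0)=1$. Then $\dot v=-4y^{-4}\sqrt{h_b}$, and the differential equation in Eq.(\ref{ode}) reduces to the identity $10h_b-2yh_b'=-\Lambda+b^2y^8/2$. The conditions at $s=0$ hold, and the last condition requires
\begin{equation}
 s_1=T(b)\equiv\int_1^{y_b}\frac{dy}{y\sqrt{h_b}}.
\end{equation}
The function $T$ is continuous for $b>0$. Since $h_b\ge b^2(y_b-y)/4$, we have $T(b)\le4\sqrt{y_b-1}/b$, which tends to zero as $b\to\infty$. By Fatou's lemma,
\[
 \liminf_{b\to0}T(b)\ge T_0\equiv\int_1^\infty\frac{dy}{y\sqrt{h_0}},
\]
where $T_0$ is finite. Hence a suitable $b>0$ exists whenever $s_1<T_0$.

The case $s_1\ge T_0$ does not occur. To see this, take $b=0$, for which the above solution is $u\propto\sinh^{4/5}[5k(T_0-s)/2]$, and extend it by zero beyond $T_0$. Then $\dot u$ is square integrable and $\dot v$ is absolutely continuous, so Eq.(\ref{key}) holds and gives $\mathcal{R}=0$. This forces $u\propto e^{2\psi/3}$, which is impossible because $u$ takes both the values one and zero.

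We thus have $b\Phi+\mathcal{R}\le2\pi y_b^{-4}$ for some $b>0$. From $h_b(y_b)=0$ and Eq.(\ref{star}),
\begin{equation}
 b^2y_b^8-B_*^2y_*^8=\frac{B_*^2\,(3y_b^8+5y_*^8-8y_b^3y_*^5)}{5(y_b^3-1)}\ge0
\end{equation}
by the inequality of arithmetic and geometric means, with equality only for $y_b=y_*$. Since $\mathcal{R}\ge y_b^{-4}(\int Q+\oint Q_b)$, we arrive at
\begin{equation}
 |\Phi|\le\Phi_*\left(1-\frac1{2\pi}\int Q-\frac1{2\pi}\oint Q_b\right)\le\Phi_*.\label{bound}
\end{equation}

Suppose that $\Phi=\Phi_*$. Then $b=B_*$ and $\mathcal{R}=0$, so that $Q=Q_b=0$, $\beta=B_*/u^2$ and $u\propto e^{2\psi/3}$. As $\psi$ is smooth and $\dot u\neq0$ for $s<s_1$, the function $w$ is smooth on the dense set $w<s_1$. There we can write $\gamma=ds^2+J^2dp^2$, with $p$ the arc length on $\partial\Sigma$. The equation $Q=0$ is a linear second-order equation for $J$ in $s$, and $Q_b=0$ supplies the initial values $J=1$, $\dot J=-\lambda/8$. Hence $J$ is that of the vacuum, and the flux fixes the period of $p$. Namely, $\Phi=\Phi_*$ holds only for the vacuum.

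We note two consequences. For a warped solution with a maximally symmetric four-dimensional metric, the Einstein equations give $Q=-\Lambda_4/\sigma$ and $Q_b=0$, with or without SO(2) symmetry. At the flux $\Phi_*$ there is therefore no anti-de Sitter solution, and the vacuum is the only flat one. Also, thick 3-branes of any shape with total tension $\lambda_0=\int Q$ reduce the bound to $(1-\lambda_0/2\pi)\Phi_*$, which is the flux of the flat solution with a thin 3-brane at the center.

\section{The Periodic Data}

We next extend the bound to arbitrary admissible data on $M=D\times T^3$, with $\Phi\ne0$. We construct compact connected oriented submanifolds $M=Y_0\supset Y_1\supset Y_2\supset Y_3$ of dimensions $5-j$, with $\partial Y_j\subset\partial M$, and functions $\psi_j$ on them such that
\begin{eqnarray}
 &&\frac12R_{Y_j}-\Delta\psi_j-\frac{j+1}{2j}|\nabla\psi_j|^2
   \ge\Lambda+\frac14F_{AB}F^{AB},\label{d1}\\
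 &&H_{\partial Y_j}+\partial_n\psi_j\ge\frac\lambda2,\label{d2}\\
 &&\int_{Y_j}F\wedge dx^{j+1}\wedge\cdots\wedge dx^3\ne0.\label{d3}
\end{eqnarray}
Here $F_{AB}F^{AB}$ is always evaluated in $M$. For $j=0$ these conditions hold with $\psi_0=0$ and the gradient term omitted.

Given $Y=Y_j$ and $\psi=\psi_j$, we minimize the weighted area $\int e^\psi$ in the relative homology class dual to $dx^{j+1}$. This is the ordinary area in a conformal metric, in which $\partial Y$ is strictly mean convex by Eq.(\ref{d2}). In such a manifold of dimension at most seven, a minimizer exists and is an integer combination of smooth, oriented, stable hypersurfaces which meet $\partial Y$ orthogonally along their boundaries \cite{Gru,BH}. The form $F\wedge dx^{j+2}\wedge\cdots\wedge dx^3$ is closed and its pull-back to $\partial Y$ vanishes. By Eq.(\ref{d3}), its integral over some component $Y'=Y_{j+1}$ is nonzero.

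Let $N$ be the unit normal of $Y'$ and $\mathrm{II}$ its second fundamental form, whose trace is $-\partial_N\psi$. The lowest eigenfunction $e^\varphi>0$ of the stability operator satisfies
\begin{equation}
 -\Delta'\varphi-|\nabla'\varphi|^2-\nabla'\psi\cdot\nabla'\varphi
 \ge\mathrm{Ric}_Y(N,N)+|\mathrm{II}|^2-\nabla^2\psi(N,N),
\end{equation}
with $\partial_n\varphi=\mathrm{II}_{\partial Y}(N,N)=H_{\partial Y}-H_{\partial Y'}$, where primes refer to $Y'$. Put $\psi_{j+1}=\psi+\varphi$. The boundary condition gives Eq.(\ref{d2}) for $j+1$. We substitute
\begin{eqnarray*}
 \mathrm{Ric}_Y(N,N)+|\mathrm{II}|^2&=&\frac12\left[R_Y-R_{Y'}+|\mathrm{II}|^2+(\partial_N\psi)^2\right],\\
 \nabla^2\psi(N,N)&=&\Delta\psi-\Delta'\psi+(\partial_N\psi)^2,
\end{eqnarray*}
use Eq.(\ref{d1}), and drop the nonnegative terms $|\mathrm{II}|^2/2$ and $(\partial_N\psi)^2/(2j)$. This gives
\begin{eqnarray}
 &&\frac12R_{Y'}-\Delta'\psi_{j+1}-\Lambda-\frac14F_{AB}F^{AB}\nonumber\\
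 &&\qquad\ge\frac{j+1}{2j}|\nabla'\psi|^2+\nabla'\psi\cdot\nabla'\varphi+|\nabla'\varphi|^2\nonumber\\
 &&\qquad=\frac{j+2}{2(j+1)}|\nabla'\psi_{j+1}|^2
   +\frac{|\nabla'\psi-j\nabla'\varphi|^2}{2j(j+1)},
\end{eqnarray}
where terms with $j$ in the denominator are absent for $j=0$. Hence Eq.(\ref{d1}) holds for $j+1$.

The group $H_2(M,\partial M)=\mathbb{Z}$ is generated by $D$, and closed surfaces are trivial in it. By Eq.(\ref{d3}), the surface $\Sigma=Y_3$ therefore has a boundary, and its flux is a nonzero integer multiple of $\Phi$. If $F=\beta\,dA$ on $\Sigma$, then $\frac14F_{AB}F^{AB}\ge\frac12\beta^2$, so Eqs.(\ref{d1}) and (\ref{d2}) imply $Q\ge0$ and $Q_b\ge0$. Eq.(\ref{bound}) now yields $|\Phi|\le\Phi_*$.

To treat the case of equality we spread out positive energy by a conformal deformation of the type used in Ref.\cite{Aub}. Consider admissible data on $D\times T^3$ or $D\times\mathbb{R}^3$ with $\E$ or $\E_b$ positive somewhere, and let $Z\subset M$ be compact. We choose coordinates in which $\partial_r$ is orthogonal to the brane, and start from
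\[
 \zeta=C_0-r^2-\sum_i\cos x^i\qquad\mbox{or}\qquad\zeta=C_0-r^2-|x|^2,
\]
respectively, where the $x^i$ have period $2\pi$ on $T^3$. This function has $\partial_n\zeta<0$ and finitely many critical points. By a deformation of compact support, we move these points into a ball where $\E>0$, or push them out through a patch of the brane where $\E_b>0$. Then $\nabla\zeta\ne0$ wherever $\E=0$, and $\partial_n\zeta<0$ wherever $\E_b=0$. We take $C_0$ so large that $\zeta>0$ on $Z$.

Put $\varphi=e^{-C/\zeta}$ for $\zeta>0$ and $\varphi=0$ elsewhere. Under $g\to e^{-2\epsilon\varphi}g$ we have
\begin{eqnarray}
 \E&\to&\E+e^{2\epsilon\varphi}\left(4\epsilon\Delta\varphi-6\epsilon^2|\nabla\varphi|^2\right)+O(\epsilon\varphi),\nonumber\\
 H&\to&e^{\epsilon\varphi}(H-4\epsilon\,\partial_n\varphi).\label{spread}
\end{eqnarray}
Near the zeros of $\E$ in the compact set $\zeta\ge0$, we have $\Delta\varphi\ge\frac12C^2\zeta^{-4}|\nabla\zeta|^2\varphi$ for large $C$, and this term dominates the others for small $\epsilon>0$. Near the zeros of $\E_b$, the mean curvature increases wherever $\zeta>0$. Away from the zeros, positivity survives for small $\epsilon$. Thus an arbitrarily small deformation of compact support keeps the data admissible and makes $\E$ and $\E_b$ strictly positive on $Z$.

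On $D\times T^3$ we may take $Z=M$. After the deformation, $F$ can be multiplied by a constant slightly larger than one without violating Eq.(\ref{adm}), which is impossible if $|\Phi|=\Phi_*$. Namely, all admissible data on $D\times T^3$ obey
\begin{equation}
 |\Phi|\le\Phi_*,\qquad\mbox{with equality only if }\E\equiv0\mbox{ and }\E_b\equiv0.\label{per}
\end{equation}

\section{The Mass}

Let $\sigma$, $\gamma_{ab}d\xi^ad\xi^b$ and $F_*$ now denote the warp factor, the metric on $D$ and the field strength of the vacuum. We consider admissible data on $D\times\mathbb{R}^3$ which behave at large $|x|$ as
\begin{equation}
 g=\sigma U^4dx^idx^i+\gamma+O(|x|^{-2}),\qquad
 F=F_*+d\alpha,\qquad U=1+\frac m{2|x|},\label{asy}
\end{equation}
where $\alpha=O(|x|^{-2})$ has vanishing pull-back to the brane. The $O$ symbols in such fall-off conditions include all derivatives, with one more power of $|x|^{-1}$ for each $x$ derivative. The four-dimensional ADM mass is $8\pi m\int_D\sigma$. We keep $\partial_r$ orthogonal to the brane. At large $|x|$ this takes a coordinate change of order $|x|^{-2}$ which fixes the brane, and it preserves Eq.(\ref{asy}).

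Our aim is to deform data with $m<0$ into periodic data which violate Eq.(\ref{per}). At large $|x|$ we use the family
\begin{eqnarray}
 &&g=\sigma\,\omega^i\omega^i+\gamma_{ab}\,\omega^a\omega^b+q_{AB}\,\omega^A\omega^B,\qquad
   F=F_*+d(\alpha_A\omega^A),\nonumber\\
 &&\omega^i=W^2e^{\chi/3}dx^i,\qquad\omega^a=d\xi^a,\label{fam}
\end{eqnarray}
with $W(x)=1+O(|x|^{-1})$, $q_{AB},\alpha_A=O(|x|^{-2})$ and $\chi(x,\xi)=O(|x|^{-3})$. The given data have $W=U$ and $\chi=0$.

Since $\partial_r$ is orthogonal to the brane, $H$ is the normal derivative of the logarithm of the volume element of the surfaces of constant $r$. It contains no $x$ derivative, and we have exactly
\begin{equation}
 \E_b=\E_b[q]+\partial_n\chi,\label{Eb}
\end{equation}
where $\E_b[q]$ is independent of $W$ and $\chi$, vanishes at $q=0$, and is linear in $q$ up to $O(|x|^{-4})$. In the bulk,
\begin{equation}
 \E=-\frac4\sigma\Delta_xW+\mathcal{L}(q,\alpha)
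 +\frac1{\sigma^2}\nabla^a\left(\sigma\,\partial_iq_{ia}-\sigma^2\nabla_a\chi\right)
 +O(|x|^{-4}),\label{Eexp}
\end{equation}
where $\Delta_x=\partial_i\partial_i$, $\nabla_a$ refers to $\gamma$, and $\mathcal{L}$ is a fixed linear differential operator in $\xi$ alone.

To derive Eq.(\ref{Eexp}) we sort the terms by their $x$ derivatives. The terms with none do not depend on $W$, because a constant $W$ is a rescaling of $x$. Their linear part consists of $\mathcal{L}$ and the term in $\chi$, which follows from Eq.(\ref{Q}) with $\psi=\frac32\ln\sigma+\chi$. The terms without $q,\alpha,\chi$ add up to $-4\sigma^{-1}W^{-5}\Delta_xW$. All other terms are $O(|x|^{-4})$, except those linear in one $x$ derivative of $q$ or $\alpha$. By O(3) invariance these involve only $\partial_iq_{ia}$ and $\partial_i\alpha_i$. The latter does not appear, since $F_*$ has only internal components. The former comes from the term $\frac12\nabla^A\nabla^Bq_{AB}$ in the linearization of $\frac12R$, whose mixed part is
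\[
 \frac1{2\sigma^{5/2}}\nabla^a(\sigma^{3/2}\partial_iq_{ia})
 +\frac1{2\sigma^{3/2}}\nabla^a(\sigma^{1/2}\partial_iq_{ia})
 =\frac1{\sigma^2}\nabla^a(\sigma\,\partial_iq_{ia}).
\]
The same counting applies to the change $W=U\to U+V$ with $V=O(|x|^{-1})$, at fixed $q_{AB},\alpha_A$ and $\chi=0$. Each term which depends on $W$ contains either two $x$ derivatives, or one together with a factor of $q$ or $\alpha$. Hence
\begin{equation}
 \delta\E=-\frac4\sigma\Delta_xV
 +O(|x|^{-3})\left(|V|+|x||\partial V|+|x|^2|\partial^2V|\right),\qquad\delta\E_b=0.\label{dE}
\end{equation}

Now suppose $m<0$. Choose a smooth function $\varrho(\tau)\ge0$ which is positive exactly for $1<\tau<4$, increases for $1<\tau<2$, and has $\int\varrho\,\tau^2d\tau=-m/2$. Let $f$ solve $(\tau^2f')'=-\tau^2\varrho$ with $f=0$ for $\tau\le1$. For a large length $X$, put
\begin{equation}
 \tau=|x|/X,\qquad W=U+X^{-1}f(\tau).
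\end{equation}
Then $-\Delta_xW=X^{-3}\varrho$, and $W$ is constant for $\tau\ge4$. The monotonicity of $\varrho$ gives $|f|+|f'|+|f''|\le C\varrho$ for $\tau\le7/2$. By Eq.(\ref{dE}) and $\sigma\le1$, this region has $\E\ge2X^{-3}\varrho$ and $\E_b\ge0$ if $X$ is large.

Next we replace $q,\alpha$ by $\eta q,\eta\alpha$, where $\eta(\tau)$ decreases smoothly from one at $\tau=2$ to zero at $\tau=3$. For $\tau\ge3$ this gives exactly $\E=4\sigma^{-1}W^{-5}X^{-3}\varrho$ and $\E_b=0$. For $2\le\tau\le3$, Eq.(\ref{Eexp}) acquires a term in $\partial_i\eta$ of order $X^{-3}$ and of either sign. We cancel it by $\chi=\chi_1$, defined at each $x$ by the Neumann problem
\begin{equation}
 \nabla^a(\sigma^2\nabla_a\chi_1)=\nabla^a(\sigma q_{ia}\partial_i\eta),\qquad
 \partial_r\chi_1|_{\partial D}=0,\qquad\int_D\chi_1=0.
\end{equation}
This is solvable because $q_{ir}=0$ on the brane. The solution is supported in $2\le\tau\le3$, and is $O(X^{-3})$ by elliptic estimates on $D$. In that region Eqs.(\ref{Eb}) and (\ref{Eexp}) now give
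\begin{equation}
 \E=\eta\,\E^{\rm old}+\frac{4\varrho}{\sigma X^3}+O(X^{-4}),\qquad
 \E_b=\eta\,\E_b^{\rm old}+O(X^{-4}),
\end{equation}
where the superscript refers to the given data.

Finally we add to $\chi$ the function $\chi_2=\epsilon X^{-3}\sigma\,\vartheta(\tau)$, where $\vartheta\ge0$ is smooth, is supported in $3/2\le\tau\le7/2$, and equals one for $2\le\tau\le3$. On the brane $\partial_r\sigma=\lambda/4>0$. By Eq.(\ref{Eb}), $\E_b$ decreases nowhere, and for $2\le\tau\le3$ it increases by a positive amount of order $\epsilon X^{-3}$. The change of $\E$ is $O(\epsilon X^{-3})$ and occurs only where $\varrho$ is bounded away from zero. We fix a small $\epsilon>0$ and then take $X$ large.

The resulting data are admissible and have $\E>0$ somewhere. For $|x|\ge4X$ they coincide with the vacuum, up to a constant rescaling of $x$. Identifying opposite faces of a large cube, we get admissible data on $D\times T^3$ with flux $\Phi_*$ and $\E\not\equiv0$. This contradicts Eq.(\ref{per}), so that $m\ge0$.

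Suppose next that $m=0$ while $\E$ or $\E_b$ is positive somewhere. Consider $V=-\epsilon(|x|^{-1}+C|x|^{-2})$ in the region $|x|\ge X\ge C$. The first term in Eq.(\ref{dE}) is $8\epsilon C\sigma^{-1}|x|^{-4}$, and the remainder is $O(\epsilon|x|^{-4})$ uniformly in $C$. We fix $C$ and $X$ so large that the first term dominates. By the deformation (\ref{spread}), taken small enough to preserve this estimate, we make $\E>0$ on $X\le|x|\le2X$. We then switch on $V$ smoothly across this shell. For small $\epsilon$ the data remain admissible and have $m=-2\epsilon<0$, which we have just excluded.

Namely, for all $\Lambda<0$ and $\lambda>0$ with $5\lambda^2+32\Lambda>0$, admissible data on $D\times\mathbb{R}^3$ with the behavior (\ref{asy}) satisfy
\begin{equation}
 m\ge0,\qquad\mbox{with equality only if }\E\equiv0\mbox{ and }\E_b\equiv0.\label{pmt}
\end{equation}
In particular, a maximal slice has strictly positive mass if it contains any additional matter, electric field or extrinsic curvature.

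We note that the argument also applies to the flat compactification on a round $S^2$ with $\Lambda>0$ and no brane \cite{RSS}. There $\Sigma$ is closed, and the integral of $Q\ge0$ gives $4\pi\ge\Lambda A+\Phi^2/(2A)\ge\sqrt{2\Lambda}\,|\Phi|$, where $A$ is the area of $\Sigma$. This is the familiar area-charge argument \cite{area}, and the flat solution, with $K=\beta^2=2\Lambda$, saturates it. The remaining steps go through with $\sigma=1$, with the boundary terms omitted, and with a height function on $S^2$ in place of $r^2$. Hence $m\ge0$ for that model as well.

\section{Conclusion}

We have shown that the flat compactification of Ref.\cite{HI} is not a minimum of the energy, and that its $Z_2$ orbifold obeys the positive mass theorem (\ref{pmt}). Six-dimensional Einstein-Maxwell theory with $\Lambda<0$ and a 4-brane thus has a regular flat ground state for an open set of couplings, with no additional stabilizing field. Among homogeneous admissible data, this state is singled out as the one of largest flux.

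The result concerns the energy of maximal slices with the topology of the vacuum. We have not treated long-time evolution or changes of topology. For inhomogeneous data we have shown that $m=0$ implies $\E=\E_b=0$, but not that the data are isometric to the vacuum.

We note that the flux $\Phi_*$ is an initial condition, which is preserved by the evolution but is not explained by it. If charged fields are added, the flux is quantized and $\Phi=\Phi_*$ becomes a relation among the couplings, as is known for $\Lambda>0$ \cite{GP}.

\end{document}
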